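\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trank}{\operatorname{trank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}

\title{Tight Bounds for Minimal-Transversal Enumeration\\
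in Every Fixed Dimension and for the\\ Maximum Minimal Hitting Set Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give matching upper and conditional lower bounds for enumerating the $Q$
minimal transversals of a hypergraph of fixed dimension $r$. Mary (2026) proved
under SETH that the exponent of $Q$ is at least $\lfloor r/2\rfloor$ for
$r\geq4$, and left dimension three open. Refutations of ETH and SETH have since
been announced. We start from \HS{} instead. Let $\sigma\leq1$ be the infimum of
those $\alpha$ for which a hitting set of size $\ell$ in an $N$-element universe
can be detected in time $N^{\alpha\ell}$ times a polynomial in the input size.
We know of no algorithm that gives $\sigma<1$. For every $r\geq3$, we prove that
the optimal exponent of $Q$ lies between $\sigma(r-1)$ and $r-1$. For deciding
whether an $m$-edge hypergraph has a minimal transversal of size at least
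$k\geq4$, the optimal exponent of $m$ lies between $\sigma(k-2)$ and $k-2$,
when any polynomial factor in the number of vertices is allowed. Thus both
exponents are determined if $\sigma=1$, and polynomial delay is impossible in
dimension three if $\sigma>1/2$. For constant-depth circuits, the lower bound
$k-2$ holds unconditionally.
\end{abstract}

\section{Introduction}

Listing the minimal transversals of a hypergraph is the combinatorial form of
monotone Boolean dualization. Fredman and Khachiyan \cite{FK96} solved it in
quasipolynomial time. Kobayashi, Kurita and Wasa \cite{KKW26} recently gave a
subexponential reduction from $3$-SAT to this problem, and Elbassioni, Gajjala
and Ray \cite{EGR26} then found an algorithm whose running time matches the
scale of that reduction. These results concern hypergraphs of unrestricted
dimension.

When every hyperedge has at most $r$ vertices, the problem is solvable in
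incremental-polynomial time for each fixed $r$ \cite{EG95,EGM03}. The same holds
for bounded VC-dimension \cite{MaryVC}. For graphs, polynomial delay is possible
\cite{TIAS77,JYP88}. In higher dimension, the known running times contain a
power of the number $Q$ of solutions that grows with $r$. We ask what the best
power is.

A closely related question concerns \textsc{Maximum Minimal Hitting Set} (MMHS):
does a hypergraph with $n$ vertices and $m$ hyperedges have a minimal
transversal of size at least $k$? Its parameterized complexity is studied in
\cite{ABCS23}. Schirneck \cite{Sch26} solves it in time
$O(\Delta^{k-2}mn^{k-1})$, where $\Delta\leq m$ is the maximum degree. He asks
how far the exponent of $m$ can be lowered at the expense of that of $n$, and
relates this question to enumeration in bounded dimension.

The closest earlier work is that of Mary \cite{Mary26}, who adapted the
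reduction of \cite{KKW26} to both questions. He excludes time
$n^{f(k)}m^{o(k)}$ for MMHS under the Exponential Time Hypothesis (ETH). Under
its strong form (SETH), for each $t\geq2$, he excludes exponents below $t$ for
MMHS at threshold $2t+1$ and for enumeration in dimension $2t$. This leaves a
factor of about two between the lower and upper bounds, and it says nothing in
dimension three \cite[Remark~6.4]{Mary26}. The hypotheses have also become a
problem. In October 2026, two manuscripts announced subexponential algorithms
for $d$-SAT with any fixed $d$ \cite{Ope26,Cla26}. We do not use those
algorithms, but their correctness makes every statement that assumes ETH or
SETH vacuous.

We therefore state our lower bounds as unconditional inequalities involving the
exponent $\sigma\in[0,1]$ of \HS, defined in Section~\ref{sec:sigma}.
Exhaustive search gives $\sigma\leq1$. A proof of $\sigma<1$ would save a
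constant fraction of the exponent for $\ell$-\textsc{Dominating Set}, and for
CNF satisfiability with clauses of unrestricted number and width. To our
knowledge, neither follows from \cite{Ope26,Cla26} or from later work. Since
SETH implies $\sigma=1$ and ETH implies $\sigma>0$, our results contain the
lower bounds of \cite{Mary26}.

\begin{enumerate}
\item For every fixed $k\geq4$, an MMHS algorithm with running time
$\poly(n)(m+1)^c$, where $c\geq1$, must have $c\geq\sigma(k-2)$
(Theorem~\ref{thm:mmhs}). The value $c=k-2$ is attained
(Corollary~\ref{cor:upper}). For constant-depth circuits we prove $c\geq k-2$
with no hypothesis (Theorem~\ref{thm:circuits}).

\item For every fixed $r\geq3$, an algorithm that enumerates minimal
transversals in dimension at most $r$ in total time $\poly(n)(Q+1)^c$, where
$c\geq1$, must have $c\geq\sigma(r-1)$ (Corollary~\ref{cor:enum}). The same
bound holds for deciding whether a given list of minimal transversals is
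incomplete (Theorem~\ref{thm:decision}). The value $c=r-1$ is attained. In
particular, polynomial delay in dimension three forces $\sigma\leq1/2$.
\end{enumerate}

\begin{center}
\begin{tabular}{lccc}
\toprule
Exponent & \cite{Mary26}, under SETH & New lower bound & Upper bound\\
\midrule
of $m$, for MMHS & $(k-1)/2$, odd $k\geq5$ & $\sigma(k-2)$, $k\geq4$ & $k-2$\\
of $Q$, for total time & $\lfloor r/2\rfloor$, $r\geq4$ & $\sigma(r-1)$, $r\geq3$ & $r-1$\\
of $i$, for the $i$-th delay & $\lfloor r/2\rfloor-1$, $r\geq4$ & $\sigma(r-1)-1$, $r\geq3$ & $r-2$\\
\bottomrule
\end{tabular}
\end{center}

The gain comes from one change to the construction of \cite{KKW26}. There, the
vertices are divided into blocks, and each hyperedge is built from a single
constraint of the source instance. We let every block choose its own constraint.
This adds relatively few hyperedges, and it lowers the size of the unwanted
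minimal transversals from $2t$ to $t+1$. The upper bounds come from a known
recursion \cite{LLR80,EGM03}, which the lower bounds show to be optimal if
$\sigma=1$.

Capelli and Strozecki \cite{CS19} used padded satisfiability problems to obtain
a conditional hierarchy inside incremental-polynomial time. If $\sigma=1$, our
results give a natural problem at every integer level $a\geq2$: in dimension
$a+1$, one can list $i$ minimal transversals in time $\poly(n)\,i^a$, and no
smaller exponent is possible.

\section{Preliminaries and complexity conventions}

We write $[n]=\{1,\dots,n\}$. A hypergraph $\cH=(V,E)$ with $n$ vertices and $m$
hyperedges is given by its incidence matrix. Its \emph{dimension} is the size of
a largest hyperedge. A \emph{transversal} is a set of vertices that meets all
hyperedges. A transversal $T$ is inclusion-minimal exactly when each $v\in T$
has a \emph{private} hyperedge, one that meets $T$ only in $v$. The minimal
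transversals form a hypergraph $\Tr(\cH)$ on $V$, and $\trank(\cH)$ is the size
of a largest one, or $0$ if there is none. Thus MMHS asks whether
$\trank(\cH)\geq k$.

We allow one hyperedge to contain another. If this does not happen, the
hypergraph is \emph{Sperner}. With $\cH_{\min}$ denoting the inclusion-minimal
hyperedges, we have \cite{Berge89}
\begin{equation}\label{eq:duality}
\Tr(\Tr(\cH))=\cH_{\min}.
\end{equation}
This includes the degenerate cases: a hypergraph with no hyperedge has the
single minimal transversal $\varnothing$, and one with an empty hyperedge has
none.

Algorithms are deterministic and run on a random-access machine, with no
restriction on space. Polynomials written $\poly(\cdot)$ may depend on any
parameter that has been fixed.

\subsection{Enumeration problems}

Let $\cG$ have fixed dimension, so that its size is polynomial in $n$, and put
$Q=|\Tr(\cG)|$. The \emph{total time} of an enumeration algorithm runs until it
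halts. Its \emph{$i$-th delay}, for $0\leq i\leq Q$, runs from the $i$-th output
(or the start) to the next output (or the halt). If the $i$-th delay is at most
$\poly(n)(i+1)^\delta$ with $\delta\geq0$, then the total time is at most
$\poly(n)(Q+1)^{\delta+1}$. \emph{Polynomial delay} means $\delta=0$.

As in \cite{Mary26}, an instance of the \emph{new-transversal decision problem}
consists of $\cG$ and a family $\cS\subseteq\Tr(\cG)$ of $s$ distinct sets. The
question is whether $\cS\neq\Tr(\cG)$.

\subsection{The exponent of Hitting Set}\label{sec:sigma}

An instance of \HS{} consists of a universe $U$ of size $N\geq2$, a list
$A_1,\dots,A_M$ of subsets of $U$, and an integer $1\leq\ell\leq N$. It is
positive if some set of at most $\ell$ elements meets every $A_j$. Define
\[
\sigma=\inf\bigl\{\alpha\geq0:\ \HS\text{ is decidable in time }
N^{\alpha\ell}(N+M)^{O(1)}\bigr\}.
\]
The polynomial factor may depend on $\alpha$, but not on $\ell$.

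We will use the following encoding of cliques. Let $\Gamma$ be an $h$-uniform
hypergraph on $[\nu]$, let $\ell\geq h\geq 2$, and put $U=[\ell]\times[\nu]$.
Call the sets $\{i\}\times[\nu]$ \emph{rows}. For $P\subseteq U$, let $P^*$ be
the union of the rows that meet $P$, with $P$ removed. The instance
$I(\Gamma,\ell)$ has budget $\ell$ and the following sets:
\begin{itemize}
\item every row;
\item $P^*$ for every $P=\{(i,u),(i',u)\}$ with $i\neq i'$;
\item for every $P=\{(i_1,u_1),\dots,(i_h,u_h)\}$ with distinct $i$'s and
distinct $u$'s, the set $U$ if $\{u_1,\dots,u_h\}$ is a hyperedge of $\Gamma$,
and the set $P^*$ otherwise.
\end{itemize}
A solution has exactly one element in each row, and such a set misses one of the
listed sets $P^*$ exactly when it contains $P$. Hence $I(\Gamma,\ell)$ is
positive if and only if $\Gamma$ has a clique on $\ell$ vertices. For fixed $h$
and $\ell$, it has $O(\nu^h)$ sets.

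The next lemma collects standard reductions; compare \cite{PW10}.

\begin{lemma}\label{lem:sigma}
Let $\alpha>\sigma$.
\begin{enumerate}
\item There is a constant $C$ such that, for every fixed $\ell$, both
$\ell$-\textsc{Dominating Set} and $\ell$-\textsc{Clique} are decidable in time
$O(\nu^{\alpha\ell+C})$ on graphs with $\nu$ vertices.
\item Satisfiability of CNF formulas with $\nu$ variables and $M$ clauses is
decidable in time $2^{\alpha\nu}(\nu+M)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha'<\alpha$ and $C'$ such that \HS{} is decidable in time
$O(N^{\alpha'\ell}(N+M)^{C'})$. For the first statement, apply this algorithm to
the closed neighbourhoods of the graph $\Gamma$, or to $I(\Gamma,\ell)$ with
$h=2$.

For the second, divide the variables into $\ell$ groups of size at most
$\nu/\ell+1$. The universe is the disjoint union of the sets of assignments to
the groups. List these $\ell$ sets and, for each clause, the set of partial
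assignments that satisfy it. A hitting set of size $\ell$ is the same as a
satisfying assignment. For fixed $\ell$, the running time is
$2^{(\alpha'+C'/\ell)\nu}(\nu+M)^{O(1)}$. Take $\ell\geq C'/(\alpha-\alpha')$.
\end{proof}

In particular, $\sigma<1$ contradicts SETH. Likewise $\sigma=0$ contradicts ETH,
the assertion that $3$-SAT has no $O(2^{\varepsilon\nu})$-time algorithm for
some $\varepsilon>0$. We also use \emph{Weak ETH}, proposed as a replacement for
ETH in \cite{MIT26}. It asserts that there is no $\varepsilon>0$ for which
$3$-SAT on $\nu$ variables is decidable in time $2^{O(\nu^{1-\varepsilon})}$
times a polynomial.

\section{A reduction with one constraint per block}

Let $V$ be partitioned into nonempty \emph{blocks} $B_1,\dots,B_g$. Let
$C_1,\dots,C_J$ be a list of subsets of $V$, called \emph{constraints}, that
includes every block. A \emph{valid selector} is a set that has at most one
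vertex in each block and meets every constraint. It therefore has exactly $g$
vertices.

Let $t\geq2$, and let $q\geq J$ be a prime with $|B_i|\leq q^t$ for all $i$. We
regard $1,\dots,J$ as distinct elements of $\F_q$. Label each vertex $v$ with a
polynomial $p_v\in\F_q[X]$ of degree less than $t$, using distinct labels within
each block. For $d\in[J]^g$ and $y\in\F_q^g$, put
\begin{equation}\label{eq:edge}
E_{d,y}=\bigcup_{i=1}^{g}
\Bigl(C_{d_i}\cup\{v\in B_i:\ p_v(d_i)\neq y_i\}\Bigr).
\end{equation}
Let $\cH$ be the hypergraph on $V$ formed by these sets. It has at most $(Jq)^g$
hyperedges.

\begin{lemma}\label{lem:core}
If $g\geq t+2$, then the minimal transversals of $\cH$ with more than $t+1$
vertices are exactly the valid selectors.
\end{lemma}

\begin{proof}
Say that $T\subseteq V$ \emph{covers} the pair $(i,j)\in[g]\times[J]$ if $T$
meets $C_j$, or if there are $u,v\in T\cap B_i$ with $p_u(j)\neq p_v(j)$. Call
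$i$ a \emph{witness} for $T$ if $T$ covers $(i,j)$ for every $j\in[J]$. We first
show that
\begin{equation}\label{eq:witness}
T\text{ is a transversal of }\cH
\quad\Longleftrightarrow\quad T\text{ has a witness}.
\end{equation}
Suppose that $i$ is a witness, and consider $E_{d,y}$. The pair $(i,d_i)$ is
covered. So either $T$ meets $C_{d_i}$, or two vertices of $T\cap B_i$ have
labels that differ at $d_i$. In the latter case one of the two values is not
$y_i$. In both cases $T$ meets $E_{d,y}$.

Suppose instead that there is no witness. For each $i$, choose $d_i$ such that
$(i,d_i)$ is not covered. Then $T$ misses $C_{d_i}$, and all labels in
$T\cap B_i$ take a common value $y_i$ at $d_i$. If $T\cap B_i$ is empty, take
$y_i=0$. Now $T$ misses $E_{d,y}$, which proves \eqref{eq:witness}.

Consider a set $T$ with at most one vertex in each block. By
\eqref{eq:witness}, it is a transversal exactly when it meets every constraint,
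that is, when it is a valid selector. A proper subset of a valid selector misses
a block, and so is not a transversal. Thus every valid selector is a minimal
transversal, of size $g>t+1$.

It remains to consider a transversal $T$ with two vertices in some block. It has
a witness $i$ with $|T\cap B_i|\geq2$. Indeed, if some witness has at most one
vertex of $T$ in its block, then $T$ meets every constraint, and every index is
a witness. Fix distinct $u,v\in T\cap B_i$ and put
\[
Z=\{j\in[J]:\ p_u(j)=p_v(j)\}.
\]
The polynomial $p_u-p_v$ is nonzero and has degree less than $t$, so
$|Z|\leq t-1$. For each $j\in Z$, the pair $(i,j)$ is covered by $T$. We can
therefore choose a single vertex $w_j\in T$ such that
\[
w_j\in C_j\qquad\text{or}\qquad
\bigl(w_j\in B_i\ \text{ and }\ p_{w_j}(j)\neq p_u(j)\bigr).
\]
Let $T'=\{u,v\}\cup\{w_j:j\in Z\}$. It covers $(i,j)$ through $u$ and $v$ when
$j\notin Z$, and through $u$ and $w_j$ when $j\in Z$. By \eqref{eq:witness},
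$T'$ is a transversal. If $T$ is minimal, then $T=T'$ and $|T|\leq t+1$.
\end{proof}

To control the factor $J^g$ in the number of hyperedges, we take $q$ to be a
large power of $J$.

\begin{lemma}\label{lem:reduction}
Let $t\geq2$ and $a\geq1$ be integers. Given a \HS{} instance with parameters
$N,M,\ell$, put $K=N+M+t+2$. One can construct a hypergraph $\cH$ with $n$
vertices and $m$ hyperedges such that the instance is positive if and only if
$\trank(\cH)\geq t+2$, and
\begin{equation}\label{eq:sizes}
n\leq K^{O(at)},\qquad m\leq N^{(1+2/a)\ell/t}\,K^{O(at)}.
\end{equation}
The construction takes time $N^{(1+2/a)\ell/t}K^{O(at)}$. The implied constants
are absolute.
\end{lemma}

\begin{proof}
Let $b$ be the least integer with $N^b\geq K^a$. Then $N^b\leq K^{a+1}$. By
Bertrand's postulate there is a prime $q$ with $N^b\leq q\leq2N^b$, and trial
division finds one in time $K^{O(a)}$. Set
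\[
g=\Bigl\lfloor\frac{\ell}{bt}\Bigr\rfloor+t+2 .
\]
Since $gbt\geq\ell$, we can write $\ell=\ell_1+\dots+\ell_g$ with integers
$0\leq\ell_i\leq bt$. Let $B_i=\{i\}\times U^{\ell_i}$, which is a singleton
when $\ell_i=0$. Then $|B_i|\leq N^{bt}\leq q^t$.

For $j\leq M$, let $C_j$ consist of the vertices whose tuple has an entry in
$A_j$. Append the $g$ blocks to this list. The number of constraints is
$J=M+g\leq K\leq q$. Choosing one vertex in each block amounts to choosing
$\ell$ elements of $U$, with repetitions allowed. So a valid selector exists
exactly when the instance is positive, and Lemma~\ref{lem:core} gives the
claimed equivalence.

We have $n\leq gq^t\leq K(2K^{a+1})^t$. Moreover,
$Jq\leq2KN^b\leq K^2N^b\leq N^{b(1+2/a)}$, and therefore
\[
m\leq(Jq)^g\leq N^{b(1+2/a)(\ell/(bt)+t+2)}
\leq N^{(1+2/a)\ell/t}\,K^{3(a+1)(t+2)}.
\]
For each pair $(d,y)$, we compute $E_{d,y}$ from \eqref{eq:edge} in time
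$K^{O(at)}$. A trie of incidence vectors discards repetitions within the same
bound.
\end{proof}

\begin{remark}[Provenance]\label{rem:provenance}
Blocks, polynomial labels and evaluation vectors are due to Kobayashi, Kurita
and Wasa \cite{KKW26}. Their use with a fixed degree bound is due to Mary
\cite[Lemma~3.1]{Mary26}. In those papers a hyperedge is indexed by one
constraint and one evaluation vector, which corresponds to constant vectors $d$
in \eqref{eq:edge}. With that restriction, each $j\in Z$ may need a fresh pair
of vertices from another block, giving the bound $2+2(t-1)=2t$. What is new here
is the independent choice of $d_1,\dots,d_g$. It yields \eqref{eq:witness},
where one block serves for all $j$, so that $u$ can be reused. The change of
source problem alone would give only about half of our exponent.
\end{remark}

\section{Hardness of maximum minimal hitting set}

\begin{theorem}[Lower bound for MMHS]\label{thm:mmhs}
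Fix an integer $k\geq4$ and a real number $c\geq1$. If $\trank(\cH)\geq k$ is
decidable in time $\poly(n)(m+1)^c$, then
\[
c\geq\sigma(k-2).
\]
\end{theorem}

\begin{proof}
Put $t=k-2$ and fix $a\geq1$. Apply Lemma~\ref{lem:reduction} to a \HS{}
instance, and run the assumed algorithm on the result. Since $c\geq1$, the two
steps together take time
\[
N^{c(1+2/a)\ell/t}(N+M)^{O(1)}.
\]
The polynomial depends on $a$, on $t$ and on the algorithm, but not on $\ell$.
Hence $\sigma\leq c(1+2/a)/t$. Let $a$ tend to infinity.
\end{proof}

\begin{corollary}\label{cor:mmhs}
If $\sigma=1$, then for every fixed $k\geq4$ and $c<k-2$, MMHS at threshold $k$
has no algorithm with running time $\poly(n)(m+1)^c$. If $\sigma>0$, then MMHS
has no algorithm with running time $A(k)(n+1)^{F(k)}(m+1)^{G(k)}$ for any
functions $A,F,G$ with $G(k)=o(k)$, even if a separate algorithm is allowed for
each $k$.
\end{corollary}

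\begin{proof}
Apply Theorem~\ref{thm:mmhs} with exponent $\max\{c,1\}$ in the first case, and
with exponent $\max\{G(k),1\}$ for a sufficiently large $k$ in the second.
\end{proof}

For constant-depth circuits, no hypothesis is needed. We consider circuits with
negations and unbounded fan-in AND and OR gates, and measure size by the number
of wires. The input is an $m\times n$ incidence matrix, whose rows may repeat.
We use the following consequence of Amano's lower bound for hypergraph cliques
\cite{Ama10}, which extends the method of Rossman \cite{Ros08}; see \cite{Chu26}
for recent work in this direction.
\begin{quote}
For every $\varepsilon>0$ there is an $h$ such that, for every sufficiently
large fixed $\ell$, any constant-depth circuit family that detects
$\ell$-cliques in $h$-uniform hypergraphs on $\nu$ vertices has size
$\Omega(\nu^{(1-\varepsilon)\ell})$.
\end{quote}

\begin{theorem}[Unconditional lower bound in constant depth]\label{thm:circuits}
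Fix $k\geq4$ and $c<k-2$. No family of constant-depth circuits of size
$\poly(n)(m+1)^c$ decides whether $\trank(\cH)\geq k$.
\end{theorem}

\begin{proof}
Suppose that such circuits exist. We may assume $c\geq1$. Put $t=k-2$, and
choose $a$ and $\varepsilon>0$ with $c(1+2/a)/t\leq1-2\varepsilon$. Take $h$ as
in the quoted statement, and fix a large $\ell$.

Given an $h$-uniform hypergraph $\Gamma$ on $[\nu]$, apply
Lemma~\ref{lem:reduction} to $I(\Gamma,\ell)$. Here $N=\ell\nu$ and
$K=O(\nu^h)$. Keep one row for every pair $(d,y)$, so that the dimensions of the
matrix do not depend on the hyperedges of $\Gamma$. The bounds \eqref{eq:sizes}
still hold.

Each statement $u\in A_j$ in $I(\Gamma,\ell)$ is either constant or an input bit
of $\Gamma$. By \eqref{eq:edge}, each entry of the incidence matrix of $\cH$ is
an OR of a constant and at most $g\ell=O(1)$ such statements. One layer with
$O(mn)$ wires therefore computes the matrix. Composing with the assumed circuits
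detects $\ell$-cliques in constant depth and size
$O(\nu^{(1-2\varepsilon)\ell+C})$, where $C$ does not depend on $\ell$. This is
a contradiction once $\varepsilon\ell>C$.
\end{proof}

Weak ETH suffices for a coarser bound on uniform algorithms. This bound does not
need the improvement in Lemma~\ref{lem:core}, and the construction of
\cite{KKW26} would also give it.

\begin{theorem}[Lower bound under Weak ETH]\label{thm:weak}
Assume Weak ETH, and let $\beta\geq1$ and $0<\varepsilon<1$. No algorithm solves
MMHS, with $k$ part of the input, in time
$(n+1)^{O(k^\beta)}(m+1)^{O(k^{1-\varepsilon})}$.
\end{theorem}

\begin{proof}
Take a $3$-CNF formula with $\nu$ variables and, after removing repetitions,
$O(\nu^3)$ clauses. Form a \HS{} instance on the $2\nu$ literals by listing the
clauses and the complementary pairs, with $\ell=\nu$. Apply
Lemma~\ref{lem:reduction} with $a=1$ and $t=\lceil\nu^{1/(2\beta+2)}\rceil$.
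Then $\log(n+1)=O(t\log\nu)$. Both $\log(m+1)$ and the logarithm of the
construction time are $O((\nu/t+t)\log\nu)$. With $k=t+2$, the logarithm of the
total running time is
\[
O\bigl((t^{\beta+1}+\nu t^{-\varepsilon})\log\nu\bigr)
=O\bigl(\nu^{1-\varepsilon/(2\beta+2)}\log\nu\bigr),
\]
contrary to Weak ETH.
\end{proof}

\section{The new-transversal decision problem}

We pass from MMHS to bounded dimension through the small minimal transversals,
following \cite{Sch26} and \cite[Section~5]{Mary26}. We include the argument in
a form that applies to hypergraphs that are not Sperner.

\begin{lemma}[Transfer to bounded dimension]\label{lem:transfer}
Let $\cH$ have $n$ vertices and $m$ hyperedges, and let $r\geq1$. Put
\[
\cL=\{T\in\Tr(\cH):|T|\leq r\},\qquad \cS=E(\cH)\cap\Tr(\cL).
\]
Both families can be computed in time $(n+1)^{r+O(1)}(m+1)$, and
$\trank(\cH)\geq r+1$ if and only if $\cS\neq\Tr(\cL)$.
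\end{lemma}

\begin{proof}
To compute $\cL$, test each of the at most $(n+1)^r$ sets of size at most $r$.
To compute $\cS$, test each hyperedge of $\cH$ against $\cL$.

If $\trank(\cH)\leq r$, then $\cL=\Tr(\cH)$. By \eqref{eq:duality},
$\Tr(\cL)=\cH_{\min}\subseteq E(\cH)$, so $\cS=\Tr(\cL)$. Otherwise, let
$T\in\Tr(\cH)$ have more than $r$ vertices. By minimality, $T$ contains no
member of $\cL$. Thus $V\setminus T$ is a transversal of $\cL$, and it contains
some $R\in\Tr(\cL)$. Since $R$ misses $T$, it is not a hyperedge of $\cH$. Hence
$R\notin\cS$.
\end{proof}

\begin{theorem}[Lower bound for new-transversal decision]\label{thm:decision}
Fix $r\geq3$ and $c\geq1$. If the new-transversal decision problem in dimension
at most $r$ is solvable in time $\poly(n)(s+1)^c$, then $c\geq\sigma(r-1)$.
\end{theorem}

\begin{proof}
The pair $(\cL,\cS)$ of Lemma~\ref{lem:transfer} is an instance of dimension at
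most $r$, with $s\leq m$. So $\trank(\cH)\geq r+1$ is decidable in time
$\poly(n)(m+1)^c$. Apply Theorem~\ref{thm:mmhs} with $k=r+1$.
\end{proof}

\begin{remark}[Sperner inputs]
Theorem~\ref{thm:mmhs} also holds for algorithms that accept only Sperner
hypergraphs. The family $\cS$ is Sperner. By \eqref{eq:duality} and
Lemma~\ref{lem:transfer}, $\trank(\cH)\leq r$ holds exactly when
$\Tr(\cS)=\cL$. To test this, check that $\trank(\cS)\leq r$ and compare the
minimal transversals of $\cS$ of size at most $r$ with $\cL$.
\end{remark}

\section{Enumeration: the exponent for every fixed dimension}

\begin{corollary}[Lower bounds for total time and delay]\label{cor:enum}
Fix $r\geq3$, and consider an algorithm that enumerates the minimal transversals
of all hypergraphs of dimension at most $r$.
\begin{enumerate}
\item If its total time is at most $\poly(n)(Q+1)^c$ with $c\geq1$, then
$c\geq\sigma(r-1)$.
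\item If its $i$-th delay is at most $\poly(n)(i+1)^\delta$ with $\delta\geq0$,
then $\delta\geq\sigma(r-1)-1$.
\end{enumerate}
Both statements remain true if the algorithm accepts only $r$-uniform
hypergraphs.
\end{corollary}

\begin{proof}
Let the total time be at most $p(n)(Q+1)^c$, and let $c'>c$ be rational. An
instance $(\cG,\cS)$ of the decision problem is positive exactly when $Q>s$. Run
the algorithm for $\lceil p(n)(s+1)^{c'}\rceil$ steps. If it halts, count its
outputs. If it does not, then $Q>s$. Theorem~\ref{thm:decision} gives
$c'\geq\sigma(r-1)$, and the first statement follows. The second follows by
summing the delays.

For the uniform case, recall that minimal transversals are the complements of
maximal independent sets, where a set is independent if it contains no
hyperedge. Given $\cG$, let $\cG'$ consist of all $r$-sets that contain a
hyperedge of $\cG$. A set with at least $r$ vertices is independent in $\cG$
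exactly when it is independent in $\cG'$. The two hypergraphs therefore have the
same maximal independent sets of size at least $r$, and each has at most
$(n+1)^r$ smaller ones. Enumerate those of $\cG'$, keep the large ones, and find
the small ones of $\cG$ by exhaustive search. This preserves the exponent of $Q$
in the total time.
\end{proof}

\begin{corollary}[Dimension three]\label{cor:three}
If the minimal transversals of $3$-uniform hypergraphs can be enumerated with
polynomial delay, or just in total time $\poly(n)(Q+1)$, then $\sigma\leq1/2$.
In that case, for every $\varepsilon>0$, CNF satisfiability is decidable in time
$2^{(1/2+\varepsilon)\nu}(\nu+M)^{O(1)}$. Moreover, $\ell$-\textsc{Dominating
Set} and $\ell$-\textsc{Clique} are decidable in time
$O(\nu^{(1/2+\varepsilon)\ell+C})$, with $C$ independent of $\ell$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:enum} for $r=3$ with Lemma~\ref{lem:sigma}.
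\end{proof}

For comparison, the classical algorithm for $\ell$-\textsc{Clique} has exponent
about $\omega\ell/3$, where $\omega\geq2$ is the matrix multiplication exponent
\cite{NP85}. Polynomial delay in dimension three would beat it even if
$\omega=2$.

We now prove the matching upper bounds. The recursion below goes back to
\cite{LLR80}, and the total-time exponent $r-1$ is due to Eiter, Gottlob and
Makino \cite{EGM03}. We give a proof because we need a version that stops after
$i$ solutions.

\begin{lemma}\label{lem:list}
Let $r\geq2$. Given $i\geq1$ and a hypergraph $\cG$ of dimension at most $r$,
one can compute $\min\{i,Q\}$ distinct minimal transversals of $\cG$ in time
$(n+1)^{O(r)}i^{r-1}$.
\end{lemma}

\begin{proof}
If $\cG$ has an empty hyperedge, return the empty list. Otherwise, order the
vertices as $v_1,\dots,v_n$, and let $\cG_j$ consist of the hyperedges contained
in $\{v_1,\dots,v_j\}$. For $T\in\Tr(\cG_{j-1})$, define
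\[
\cG_j^T=\{E\setminus\{v_j\}:\ E\in\cG_j,\ E\cap T=\varnothing\}.
\]
Every hyperedge $E$ in this definition contains $v_j$, so $\cG_j^T$ has
dimension at most $r-1$. Let $T^+=T$ if $T$ is a transversal of $\cG_j$, and let
$T^+=T\cup\{v_j\}$ otherwise. We use three facts.

(a) \emph{The map $T\mapsto T^+$ is an injection into $\Tr(\cG_j)$.} The
vertices of $T$ keep their private hyperedges from $\cG_{j-1}$. If $v_j$ is
added, a hyperedge missed by $T$ is private for it. Finally,
$T=T^+\setminus\{v_j\}$.

(b) \emph{If $R\in\Tr(\cG_j^T)$, then $T\cup R$ is a transversal of $\cG_j$, and
every transversal $T'\subseteq T\cup R$ satisfies $T'\setminus T=R$.} The first
assertion is immediate. For the second, a private hyperedge of $w\in R$ comes
from a hyperedge of $\cG_j$ that misses $T$ and meets $R$ only in $w$. Hence
$w\in T'\setminus T$.

(c) \emph{Every $T'\in\Tr(\cG_j)$ has the form $T^+$ or $T\cup R$, with
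$T\in\Tr(\cG_{j-1})$ and $R\in\Tr(\cG_j^T)$.} If $v_j\in T'$, the private
hyperedges of the other vertices lie in $\cG_{j-1}$. So $T=T'\setminus\{v_j\}$
belongs to $\Tr(\cG_{j-1})$, and $T'=T^+$. If $v_j\notin T'$, choose
$T\in\Tr(\cG_{j-1})$ inside $T'$. Then $R=T'\setminus T$ is a transversal of
$\cG_j^T$. It is minimal because the private hyperedges of its vertices with
respect to $T'$ miss $T$.

We compute lists $\cT_j\subseteq\Tr(\cG_j)$ of size $\min\{i,|\Tr(\cG_j)|\}$,
starting with $\cT_0=\{\varnothing\}$. For every $T\in\cT_{j-1}$, collect $T^+$
and call the procedure on $\cG_j^T$ with the same $i$. For each returned set
$R$, shrink $T\cup R$ greedily to a minimal transversal of $\cG_j$ and collect
it. Remove repetitions with a trie, and keep at most $i$ of the collected sets
as $\cT_j$. In dimension at most one there is at most one minimal transversal,
which we compute directly.

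If $|\cT_{j-1}|=i$, then at least $i$ distinct sets are collected, by (a). The
same holds by (b) if some call returns $i$ sets. In the remaining case,
$\cT_{j-1}$ and all returned lists are complete, so all of $\Tr(\cG_j)$ is
collected, by (c). This proves correctness.

Each operation on a single set or auxiliary hypergraph takes time at most
$P=(n+1)^{O(r)}$. Let $\tau_\rho$ bound the time of a call in dimension
$\rho\leq r$, so that $\tau_1\leq P$. For $\rho\geq2$, such a call makes at most
$ni$ recursive calls. Each returns at most $i^{\rho-2}$ sets, since it returns
at most one set if $\rho=2$ and at most $i$ otherwise. Thus
\[
\tau_\rho\leq(n+1)\,i\,\bigl(\tau_{\rho-1}+O(Pi^{\rho-2})\bigr),
\]
which gives $\tau_r\leq(n+1)^{O(r)}i^{r-1}$.
\end{proof}

\begin{corollary}[Matching upper bounds]\label{cor:upper}
Fix $r\geq2$. In dimension at most $r$, the new-transversal decision problem is
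solvable in time $\poly(n)(s+1)^{r-1}$. Minimal transversals can be enumerated
with $i$-th delay $\poly(n)(i+1)^{r-2}$, and hence in total time
$\poly(n)(Q+1)^{r-1}$. For $k\geq3$, MMHS is solvable in time
$(n+1)^{O(k)}(m+1)^{k-2}$.
\end{corollary}

\begin{proof}
For the decision problem, use Lemma~\ref{lem:list} with $i=s+1$. For MMHS, first
apply Lemma~\ref{lem:transfer} with $r=k-1$.

For the delay, we use the standard queueing argument (see \cite{CS19}). Call
Lemma~\ref{lem:list} with $i=1,2,4,\dots$. When the call with parameter $i$
returns $i$ sets, select $\lceil i/2\rceil$ of them that have not been output.
Release these at regular intervals over the time bound of the next call,
releasing any that remain when it ends. Each interval has length
$\poly(n)\,i^{r-2}$ and is preceded by at least $\lfloor i/2\rfloor$ outputs.
When a call returns fewer than $i$ sets, its list is complete. Output its
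remaining members and halt.
\end{proof}

\section{Discussion}

The VC-dimension of a hypergraph is at most its dimension. So if $\sigma=1$,
Theorem~\ref{thm:decision} shows that new-transversal decision for VC-dimension
at most $d$, where $d\geq3$, needs exponent at least $d-1$ in $s$. The algorithm
of \cite{MaryVC} has exponent at most $d+2$; see \cite[Section~7]{Mary26}. The
remaining gap is additive, whereas it was previously a factor of about two.

\paragraph{Connection to Schirneck's questions.}
Corollary~\ref{cor:upper} lowers the worst-case exponent of $m$ in the MMHS
algorithm of \cite{Sch26} from $k-1$ to $k-2$, at the cost of a larger power of
$n$. By Theorem~\ref{thm:mmhs}, lowering it further for any single $k\geq4$
would prove $\sigma<1$. The running time $\poly(m)\,n^{k+O(1)}$, for which
\cite{Sch26} gives several equivalent formulations, is excluded both by
$\sigma>0$ and by Weak ETH. Taking the complement of an $r$-uniform hypergraph
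also transfers Corollary~\ref{cor:enum} to the listing of maximal hypercliques.

\paragraph{What remains open.}
Our lower bounds for general algorithms in a fixed dimension depend on $\sigma$.
We do not derive them from Weak ETH or from $\mathrm{FPT}\neq\mathrm{W}[1]$. An
improved algorithm for \HS{} would weaken them proportionally, although
polynomial delay would still be impossible whenever $\sigma(r-1)>1$. We also do
not prove a converse. It is natural to ask whether $\sigma=0$ would yield
enumeration in total time $n^{f(r)}(Q+1)^{o(r)}$.

\end{document}
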